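\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Aggregation models on the rotation groups $\mathrm{SO}(n)$: global consensus and a concavity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study consensus on $SO(n)$ with no restriction on where the agents start. For the aggregation model with all-to-all interactions, we find a class of smooth potentials, ranging from the Lohe potential to a regularized logarithm, for which almost every initial configuration of any number of particles reaches consensus. So does an open and dense set of initial measures. For interactions along a graph, we prove that an increasing, strictly concave function of the rotation angles has no local minimizer other than consensus, on every connected graph and in every dimension. This covers the unsquared chordal distance on $SO(3)$ and the nuclear norm on $SO(n)$. On $SO(3)$, concavity is also necessary at all angles below $\arccos(-13/15)$, and this angle is optimal. In particular, the $q$-th power of the geodesic distance has no spurious local minimizer on any connected graph if and only if $q<1$.
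\end{abstract}

\section{Introduction}
This paper concerns the aggregation model
\begin{equation}\label{eq:model}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v(R)=-\int \nabla K_Q(R)\dd\rho(Q),
\end{equation}
for a probability measure $\rho$ on $SO(n)$, where $K_Q(R)=K(R,Q)$ is an attractive potential. We also treat its network version
\begin{equation}\label{eq:network}
\dot R_i=-\sum_{j=1}^N w_{ij}\nabla K_{R_j}(R_i),\qquad i=1,\dots,N,
\end{equation}
in which $w_{ij}=w_{ji}\ge0$ are the weights of a connected graph. The basic question for both is whether the agents reach \emph{consensus}, that is, gather at a single rotation. It arises in the attitude control of rigid bodies and in the estimation of camera orientations.

Fetecau, Ha and Park \cite{FHP} studied \eqref{eq:model} on $SO(3)$ for potentials that depend on the geodesic distance $d$. They proved consensus for initial data in a disk of radius less than $\pi/4$. Fetecau and Park \cite{FP} treated manifolds of bounded curvature, again under a condition on the initial support. Such conditions cannot simply be deleted. The group is not simply connected, and agents placed along a shortest non-contractible loop can form a stable equilibrium. Markdahl \cite{Ma} showed that this obstruction affects the standard geodesic and chordal consensus flows on multiply connected manifolds. On spheres of dimension at least two, by contrast, all connected networks synchronize almost globally \cite{MTG}.

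Three ways around the obstruction have been studied. The first is to use the complete graph. For the Lohe potential $\|R-Q\|_F^2$, consensus is then the only local minimizer \cite{SS}. Nonlinear potentials that work for every $N$ were found on the circle by Criscitiello, Rebjock, McRae and Boumal \cite{CRMB} and by Polyanskiy, Rigollet and Yao \cite{PRY}. We know of no such result on $SO(n)$ for $n\ge3$. The second way, due to Tron, Afsari and Vidal \cite{TAV}, is to reshape the potential on $SO(3)$, with a parameter that has to be tuned to the size of the network. The third is to leave the group and relax the problem to a larger Stiefel manifold \cite{MB}. These results leave open which fixed potentials on the group itself have consensus as their only stable state.

Our first goal is a global theory for \eqref{eq:model}. We consider $K=\Psi(u)$, where $u=\frac12\|R-Q\|_F^2$, the function $\Psi$ is increasing and concave, and $u\Psi'(u)$ is nondecreasing. We show that every equilibrium other than a Dirac mass admits a direction of negative second variation (Proposition \ref{prop:unstable}). For analytic $\Psi$, almost every particle configuration, and an open dense set of measures, then converges exponentially fast to consensus (Theorem \ref{thm:global}). Nothing is assumed about the support, the masses, $N$ or $n$.

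Our second goal is to find the potentials that work on \emph{all} networks. Theorem \ref{thm:concave} shows that strict concavity in the rotation angles suffices, however slight it is. On $SO(3)$, Theorem \ref{thm:converse} shows that convexity at a single angle below $\theta_*=\arccos(-13/15)\approx150^\circ$ creates a spurious local minimizer on some network, and that $\theta_*$ cannot be increased. This gives the exact range of admissible power laws (Corollary \ref{cor:power}). Unsquared and concave costs are common in rotation averaging, where they are chosen for their robustness to outliers \cite{WS,CG,LLS}. For exact measurements, our theorem shows that strictly concave costs also remove all spurious local minimizers. These potentials are not differentiable on the diagonal, and Theorem \ref{thm:concave} is a statement about the energy. We prove convergence of \eqref{eq:network} only on $SO(3)$, after a smoothing that depends on the graph (Proposition \ref{prop:smooth}).

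The proofs sum second variations over a finite family of vector fields. This device goes back to Lawson and Simons \cite{LS}; see \cite{Oh} for projective spaces and \cite{MTG,MB,CRMB} for synchronization. Our fields generate the linear fractional transformations familiar from the Lohe model \cite{Lo}, and the idea of also moving all agents towards their mean appears in \cite{CRMB}. The arguments rest on two further facts. The summed second variation of a planar rotation angle is exactly zero (Lemma \ref{lem:angle}). For all-to-all coupling, adding one first variation to the summed second variations leaves a three-point expression with a sign (Proposition \ref{prop:unstable}).

Section \ref{sec:prelim} fixes the notation and the assumptions, and Section \ref{sec:mobius} computes the variations. Section \ref{sec:global} deals with model \eqref{eq:model} and Section \ref{sec:networks} with networks. The Appendix contains a matrix inequality, a computation with vector harmonics and a discretization lemma.

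\section{Preliminaries and general considerations}\label{sec:prelim}

\paragraph{The rotation group.} Let $n\ge2$, and write $\langle A,B\rangle=\tr(A^TB)$ for matrices. As in \cite{FHP}, $SO(n)$ carries the metric $\frac12\langle\cdot,\cdot\rangle$. A \emph{planar rotation} turns one plane by an angle in $(0,\pi]$ and fixes the orthogonal complement. Equivalently, it is an element $X\in SO(n)$ with $\rank(I-X)=2$. Every $X\in SO(n)$ is a product of rotations in mutually orthogonal planes, with angles
\[
\pi\ge\theta_1(X)\ge\dots\ge\theta_{\lfloor n/2\rfloor}(X)\ge0 .
\]
For $R,Q\in SO(n)$ we set
\[
S(R,Q)=(R-Q)^T(R-Q)=2I-R^TQ-Q^TR,\qquad u(R,Q)=\tfrac12\tr S(R,Q)=n-\tr(R^TQ).
\]
The nonzero eigenvalues of $S$ come in equal pairs, with values $2-2\cos\theta_k(R^TQ)$. Hence
\begin{equation}\label{eq:Su}
0\preceq S(R,Q)\preceq u(R,Q)\,I .
\end{equation}
On $SO(3)$ there is a single angle, equal to $d(R,Q)$, and $u=2-2\cos d$.

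\paragraph{Energies.} Models \eqref{eq:model} and \eqref{eq:network} are the gradient flows of
\[
E[\rho]=\frac12\iint K(R,Q)\dd\rho(R)\dd\rho(Q),\qquad E_w(R_1,\dots,R_N)=\sum_{i<j}w_{ij}K(R_i,R_j),
\]
respectively. A local minimizer of $E_w$, strict or not, is \emph{spurious} if the $R_i$ are not all equal. We will use the following standard consequence of \L ojasiewicz's theorem and the centre-stable manifold theorem; see \cite[Appendix A]{GLPR}.

\begin{lem}\label{lem:loj}
Let $F$ be a real-analytic function on a compact real-analytic Riemannian manifold. Every trajectory of $\dot x=-\nabla F(x)$ converges to a critical point. For almost every initial point, the Hessian of $F$ at the limit is positive semidefinite.
\end{lem}

\paragraph{Assumptions on the interaction potential.} We work with two classes.
\begin{itemize}
\item[\textbf{(A)}] $K(R,Q)=\Psi(u(R,Q))$, where $\Psi\in C^2[0,2n]$, $\Psi'>0$, $\Psi''\le0$, and the function $\omega(u):=u\Psi'(u)$ is nondecreasing.
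\item[\textbf{(B)}] $K(R,Q)=\sum_kf(\theta_k(R^TQ))$, where $f\in C[0,\pi]\cap C^2(0,\pi]$, $f(0)=0$, and $f'\ge0$, $f''<0$ on $(0,\pi]$.
\end{itemize}
On $SO(3)$, both classes consist of functions of the geodesic distance.

\paragraph{Notion of a solution.} For $A\in\R^{n\times n}$, define the tangent vector field
\begin{equation}\label{eq:VA}
V_A(R)=A-RA^TR .
\end{equation}
Under (A), the velocity in \eqref{eq:model} is
\begin{equation}\label{eq:velocity}
v(R)=\int\Psi'(u(R,P))\,V_P(R)\dd\rho(P).
\end{equation}
The integrand is Lipschitz on all of $SO(n)\times SO(n)$, including the cut locus. Therefore every $\rho_0\in\cP(SO(n))$ generates a unique global solution $\rho_t$, the push-forward of $\rho_0$ by the flow of $v$. We call $\rho$ an \emph{equilibrium} if $v=0$ on $\supp\rho$.

Let $W_\infty$ be the $\infty$-Wasserstein distance for the Frobenius norm. Transporting an optimal coupling by the two flows and applying Gronwall's lemma gives
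\begin{equation}\label{eq:stab}
W_\infty(\rho_t,\sigma_t)\le e^{Ct}\,W_\infty(\rho_0,\sigma_0).
\end{equation}

\section{M\"obius variations on the rotation group}\label{sec:mobius}

Let $\Phi_A^\tau$ be the flow of $V_A$, and let $\cB$ be the standard orthonormal basis of $\R^{n\times n}$. In this section $R$ and $Q$ are both moved by $\Phi_A^\tau$, and a dot denotes $\frac{\mathrm d}{\mathrm d\tau}$ at $\tau=0$. We write $\sum_A$ for the sum over $A\in\cB$.

\begin{lem}\label{lem:identities}
Let $R,Q\in SO(n)$, $S=S(R,Q)$ and $u=u(R,Q)$.
\begin{enumerate}
\item[(i)] For every $A$, one has $\dot u=-\langle A,(R+Q)S\rangle$.
\item[(ii)] One has $\sum_A\dot u^2=\tr\big(S^2(4I-S)\big)$ and $\sum_A\ddot u=2u(2-u)$.
\item[(iii)] If $A=P\in SO(n)$, then $\dot u\le-u\,\big(4-u(P,R)-u(P,Q)\big)$.
\item[(iv)] The rank of $\Phi_A^\tau(R)-\Phi_A^\tau(Q)$ does not depend on $\tau$.
\end{enumerate}
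\end{lem}

\begin{proof}
(i) Put $s=\langle R,Q\rangle=n-u$. Since $\langle RA^TR,Q\rangle=\langle A,RQ^TR\rangle$,
\[
\dot s=\langle A,\,R+Q-RQ^TR-QR^TQ\rangle=\langle A,(R+Q)S\rangle .
\]

(ii) The first identity follows from (i) and $(R+Q)^T(R+Q)=4I-S$. For the second we use
\[
\sum_AAXA^T=\sum_AA^TXA=(\tr X)I,\qquad\sum_AA^TXA^T=X^T .
\]
From $\ddot R=-AA^TR-RA^TA+2RA^TRA^TR$ we get $\sum_A\ddot R=-2(n-1)R$, and likewise for $Q$. Moreover,
\[
\sum_A\langle\dot R,\dot Q\rangle=\sum_A\Big(\|A\|_F^2-\langle A,RA^TR\rangle-\langle A,QA^TQ\rangle+\langle RA^TR,QA^TQ\rangle\Big)=n^2-2n+s^2 .
\]
Therefore
\[
\sum_A\ddot s=-4(n-1)s+2(n^2-2n+s^2)=2(s-n)(s-n+2)=-2u(2-u).
\]

(iii) The symmetric part of $P^TR$ is $I-\frac12S(P,R)$. By (i),
\[
\dot u=-4u+\tfrac12\tr\big[S\,\big(S(P,R)+S(P,Q)\big)\big].
\]
By \eqref{eq:Su}, the last term is at most $u\,(u(P,R)+u(P,Q))$.

(iv) Along the flow, $D=R-Q$ solves $D'=-(QA^T)D-D(A^TR)$. Hence $D(\tau)=L(\tau)D(0)M(\tau)$, where $L$ and $M$ are the invertible solutions of $L'=-QA^TL$ and $M'=-MA^TR$ that start at $I$.
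\end{proof}

\begin{lem}\label{lem:angle}
Let $R^TQ$ be a planar rotation with angle $\theta$. Then $\Phi_A^\tau(R)^T\Phi_A^\tau(Q)$ is a planar rotation for every $\tau$. Its angle $\theta_A(\tau)$ satisfies
\begin{align}
&\sum_A\dot\theta_A^2=8\sin^2\frac\theta2,\qquad\sum_A\ddot\theta_A=0, &&\text{if }\theta<\pi,\label{eq:nodrift}\\
&\sum_A(\pi-\theta_A(\tau))^2=8\tau^2+o(\tau^2), &&\text{if }\theta=\pi.\label{eq:cut}
\end{align}
In both cases, for $f\in C^2(0,\pi]$ with $f'(\pi)\ge0$,
\begin{equation}\label{eq:second-diff}
\sum_A\big[f(\theta_A(\tau))+f(\theta_A(-\tau))-2f(\theta)\big]\le8\tau^2\sin^2\frac\theta2\,f''(\theta)+o(\tau^2).
\end{equation}
\end{lem}

\begin{proof}
The first claim is Lemma \ref{lem:identities}(iv). Thus $u=2-2\cos\theta_A$ along the flow. The matrix $S$ has eigenvalues $u,u,0,\dots,0$, so $\sum_A\dot u^2=2u^2(4-u)$.

Let $\theta<\pi$. From $\dot u=2\sin\theta\,\dot\theta_A$ and $4\sin^2\theta=u(4-u)$ we find $\sum_A\dot\theta_A^2=2u=8\sin^2(\theta/2)$. Summing $\ddot u=(2-u)\dot\theta_A^2+2\sin\theta\,\ddot\theta_A$ over $A$ gives
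\[
2u(2-u)=2u(2-u)+2\sin\theta\sum_A\ddot\theta_A .
\]
This proves \eqref{eq:nodrift}, and \eqref{eq:second-diff} follows from Taylor's formula.

Let $\theta=\pi$. Then $u=4$, $\dot u=0$ and $\sum_A\ddot u=-16$. Along the flow, $4-u=(\pi-\theta_A)^2(1+o(1))$, which gives \eqref{eq:cut}. Expanding $f$ at $\pi$ and dropping the nonpositive term $f'(\pi)(\theta_A-\pi)$ gives \eqref{eq:second-diff}.
\end{proof}

\section{Global consensus in the aggregation model}\label{sec:global}

\subsection{Instability of equilibria}

For $\rho\in\cP(SO(n))$ and $A\in\R^{n\times n}$, put $e_A(\tau)=E[\Phi_A^\tau\#\rho]$. Let $M=\int P\dd\rho(P)$ be the mean of $\rho$ in $\R^{n\times n}$.

\begin{prop}\label{prop:unstable}
Let $K$ satisfy {\rm(A)}. For every $\rho\in\cP(SO(n))$,
\begin{equation}\label{eq:key}
e_M'(0)+\sum_Ae_A''(0)\le-\frac12\iiint\big(\omega(u(R,Q))-\omega(u(R,P))\big)\big(u(R,Q)-u(R,P)\big)\dd\rho^{\otimes3}.
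\end{equation}
The right-hand side is negative unless $\rho$ is a Dirac mass. In particular, every other equilibrium has $e_A''(0)<0$ for some $A\in\cB$.
\end{prop}

\begin{proof}
Write $u_1=u(R,Q)$, $u_2=u(R,P)$ and $u_3=u(Q,P)$. By Lemma \ref{lem:identities}(ii) and $\Psi''\le0$,
\[
\sum_Ae_A''(0)\le\frac12\iint\omega(u_1)(4-2u_1)\dd\rho^{\otimes2}.
\]
The map $A\mapsto e_A'(0)$ is linear, so $e_M'(0)=\int e_P'(0)\dd\rho(P)$. By Lemma \ref{lem:identities}(iii),
\[
e_M'(0)\le-\frac12\iiint\omega(u_1)(4-u_2-u_3)\dd\rho^{\otimes3}.
\]
We add the two bounds and use the symmetry $R\leftrightarrow Q$, which exchanges $u_2$ and $u_3$:
\[
e_M'(0)+\sum_Ae_A''(0)\le-\iiint\omega(u_1)(u_1-u_2)\dd\rho^{\otimes3}.
\]
Averaging over the symmetry $P\leftrightarrow Q$, which exchanges $u_1$ and $u_2$, gives \eqref{eq:key}.

The integrand in \eqref{eq:key} is continuous, and it is nonnegative because $\omega$ is nondecreasing. If $R\ne Q$ lie in $\supp\rho$ and $P=R$, it equals $u_1\omega(u_1)>0$. Hence the integral is positive unless $\rho$ is a Dirac mass. Finally, at an equilibrium, $e_M'(0)=-\frac12\int\langle v,V_M\rangle\dd\rho=0$.
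\end{proof}

\subsection{Asymptotic consensus}

We first record the local behaviour near consensus.

\begin{lem}\label{lem:local}
Let $K$ satisfy {\rm(A)}. There is $\delta_0>0$ with the following property. If $\supp\rho_0$ has Frobenius diameter less than $\delta_0$, then $W_\infty(\rho_t,\delta_{R_\infty})\le Ce^{-\Psi'(0)t}$ for some $R_\infty\in SO(n)$.
\end{lem}

\begin{proof}
The integrand in \eqref{eq:velocity} equals
\[
G(R,P)=\Psi'\big(\tfrac12\|R-P\|_F^2\big)\big[2(P-R)+R(R-P)^T(R-P)\big].
\]
This formula makes sense for all matrices $R$ near $P$, and $\partial_RG=-2\Psi'(0)\,\mathrm{Id}+O(\|R-P\|_F)$. So, for $\delta_0$ small and $R,Q,P$ at mutual distances less than $\delta_0$,
\[
\langle G(R,P)-G(Q,P),R-Q\rangle\le-\Psi'(0)\|R-Q\|_F^2 .
\]
Integrating in $P$, we see that the diameter of $\supp\rho_t$ stays below $\delta_0e^{-\Psi'(0)t}$. The speed on the support is bounded by a constant times this diameter, and the claim follows.
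\end{proof}

\begin{thm}[Global consensus]\label{thm:global}
Let $K$ satisfy {\rm(A)} with $\Psi$ real analytic on $[0,2n]$.
\begin{enumerate}
\item[(i)] Let $N\ge1$, and let $m_1,\dots,m_N>0$ have sum $1$. For almost every $(R_1^0,\dots,R_N^0)\in SO(n)^N$, the solution of \eqref{eq:model} starting from $\sum_im_i\delta_{R_i^0}$ converges exponentially fast in $W_\infty$ to a Dirac mass.
\item[(ii)] The same convergence holds for all $\rho_0$ in an open and dense subset of $(\cP(SO(n)),W_\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The particles follow the gradient flow of the analytic function $\frac12\sum_{i,j}m_im_jK(R_i,R_j)$, for the product metric weighted by the masses. At a critical point, $e_A''(0)$ is the Hessian in the direction $(V_A(R_i))_i$. By Proposition \ref{prop:unstable}, a critical point with positive semidefinite Hessian is a consensus. Lemma \ref{lem:loj} gives convergence, and Lemma \ref{lem:local} gives the rate.

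(ii) Consider the set of $\rho_0$ for which $\supp\rho_t$ has diameter less than $\delta_0$ at some time. It is open by \eqref{eq:stab}, because $W_\infty$ dominates the Hausdorff distance between supports. Finitely supported measures are dense for $W_\infty$, so the set is dense by (i). Lemma \ref{lem:local} applies to each of its elements.
\end{proof}

\paragraph{Examples.} Theorem \ref{thm:global} applies, for every $\varepsilon>0$, to
\[
K(R,Q)=\big(\varepsilon^2+\|R-Q\|_F^2\big)^{q/2},\quad0<q\le2,\qquad\text{and}\qquad K(R,Q)=\log\big(\varepsilon^2+\|R-Q\|_F^2\big).
\]
On $SO(3)$, write $K=g(d^2)$ and $h(\theta)=\frac{\theta}{\sin\theta}g'(\theta^2)$ as in \cite{FHP}. Then $h(\theta)=\Psi'(2-2\cos\theta)$. The sign conditions in (A) say that $h$ is positive and nonincreasing and that $(1-\cos\theta)h(\theta)$ is nondecreasing.

\begin{rem}
Neither monotonicity condition can be dropped in general. For $n=2$, an increasing concave $\Psi$ with spurious local minimizers on the complete graph is constructed in \cite{CRMB}. For $n=3$, the potential $\Psi(u)=u+u^4$ has $\omega$ increasing, but it is convex in $d$ near $d=2\pi/3$. The three-cluster configuration in the proof of Corollary \ref{cor:power} is then a spurious local minimizer.
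\end{rem}

\section{Consensus on arbitrary networks}\label{sec:networks}

\subsection{Concave potentials}

\begin{thm}[No spurious local minimizers]\label{thm:concave}
Let $n\ge2$ and let $K$ satisfy {\rm(B)}. For every connected weighted graph, every local minimizer of $E_w$ on $SO(n)^N$ is a consensus. Moreover, every nonempty sublevel set $\{E_w\le c\}$ is connected.
\end{thm}

\begin{proof}
Fix $R\ne Q$. Write $R^TQ=X_1\cdots X_r$, where the $X_k$ are planar rotations whose angles $\theta_1,\dots,\theta_r$ are the nonzero angles of $R^TQ$. Insert the auxiliary points $P_k=RX_1\cdots X_k$, so that $P_0=R$ and $P_r=Q$, and move them by the same flow $\Phi=\Phi_A^\tau$. Then
\[
\Phi(R)^T\Phi(Q)=\prod_{k=1}^r\Phi(P_{k-1})^T\Phi(P_k).
\]
By Lemma \ref{lem:angle}, the $k$-th factor is a planar rotation; call its angle $\theta_{k,A}(\tau)$. By Lemma \ref{lem:product},
\[
K(\Phi_A^\tau(R),\Phi_A^\tau(Q))\le\sum_{k=1}^rf(\theta_{k,A}(\tau)),
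\]
with equality at $\tau=0$. Applying \eqref{eq:second-diff} to each factor, we obtain
\[
\sum_A\sum_\pm\Big[K(\Phi_A^{\pm\tau}(R),\Phi_A^{\pm\tau}(Q))-K(R,Q)\Big]\le8\tau^2\sum_{k=1}^r\sin^2\frac{\theta_k}2\,f''(\theta_k)+o(\tau^2).
\]
The coefficient of $\tau^2$ is negative. If instead $R=Q$, the left-hand side is zero.

Now take a configuration that is not a consensus. Since the graph is connected, some edge has $R_i\ne R_j$. Multiply the inequality above by $w_{ij}$ and sum over the edges. For every small $\tau>0$ the total is negative, so one of the $2n^2$ configurations $(\Phi_A^{\pm\tau}(R_i))_i$ has strictly smaller energy. Hence the configuration is not a local minimizer.

Suppose that a sublevel set splits into two disjoint nonempty compact sets. The consensus configurations have zero energy and form a connected set, so they all lie in one piece. A minimizer of $E_w$ over the other piece would be a spurious local minimizer.
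\end{proof}

\paragraph{Examples.}
\begin{enumerate}
\item \emph{(Schatten norms.)} The singular values of $R-Q$ are $2\sin(\theta_k/2)$, each taken twice, with an extra zero if $n$ is odd. Hence the $q$-th power of the Schatten $q$-quasinorm of $R-Q$ satisfies (B) for $0<q\le1$. The case $q=1$ is the nuclear norm. On $SO(3)$ it is a multiple of $\|R-Q\|_F$.
\item \emph{(Rotation averaging.)} Suppose that relative rotations $Z_{ij}=Z_i^TZ_j$ are known exactly along the edges. Since $K(R_iZ_{ij},R_j)=K(R_iZ_i^T,R_jZ_j^T)$, every local minimizer of $\sum_{i<j}w_{ij}K(R_iZ_{ij},R_j)$ recovers the $Z_i$ up to a common rotation.
\end{enumerate}

On $SO(3)$, the conclusion survives a small smoothing, and it then determines the dynamics.

\begin{prop}\label{prop:smooth}
Let $n=3$ and $K(R,Q)=(\varepsilon^2+\|R-Q\|_F^2)^{1/2}$. For each connected weighted graph there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, almost every solution of \eqref{eq:network} converges to a consensus.
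\end{prop}

\begin{proof}
Here $K=\Psi(u)$ with $\Psi=\sqrt{\varepsilon^2+2u}$. By Lemma \ref{lem:identities}(ii),
\[
\sum_A\ddot K=2u(2-u)\Psi'+2u^2(4-u)\Psi''=\frac{2u\,[(2-u)\varepsilon^2-u^2]}{\Psi^3}\le2\varepsilon-\frac{2u^3}{\Psi^3}.
\]
Take a critical point of $E_w$ with positive semidefinite Hessian, and put $u_{ij}=u(R_i,R_j)$. Then $\sum w_{ij}u_{ij}^3/\Psi(u_{ij})^3\le\varepsilon\sum w_{ij}$. For small $\varepsilon$, connectedness forces $u_{1i}<2$ for all $i$. By Lemma \ref{lem:identities}(iii), the derivative of $E_w$ along $V_{R_1}$ is then negative unless $u_{ij}=0$ on every edge. So the critical point is a consensus, and Lemma \ref{lem:loj} applies.
\end{proof}

\subsection{Necessity of concavity on $SO(3)$}

Let $\theta_*=\arccos(-13/15)$. We identify $SO(3)$ with $S^3/\{\pm1\}$, so that the angle between two lines is $\varphi=d/2$. For $K=f(d)$ we write $k(\varphi)=f(2\varphi)$.

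\begin{thm}[Necessity of concavity]\label{thm:converse}
Consider potentials $K=f(d)$ on $SO(3)$ with $f\in C[0,\pi]\cap C^2(0,\pi]$ nondecreasing.
\begin{enumerate}
\item[(i)] If $f''(\theta_0)>0$ for some $\theta_0\in(0,\theta_*]$, then $E_w$ has a spurious local minimizer for some connected weighted graph.
\item[(ii)] For every $\theta_0\in(\theta_*,\pi)$ there is an increasing $f$ with $f''(\theta_0)>0$ for which $E_w$ has no spurious local minimizer on any connected weighted graph.
\end{enumerate}
\end{thm}

\begin{proof}
We use the spaces of vector fields $\cX_m$ and the functions $\lambda_m,\mu_m$ of Lemma \ref{lem:modes}.

(i) Let $W\ge0$ be a nonzero smooth function, supported in a compact subinterval of $(0,\theta_*)$ on which $f''>0$. On that interval, the second term of \eqref{eq:modes} is nonnegative, and the first is bounded below by a positive constant uniformly in $m\ge3$. Both terms vanish on the Killing fields $\cX_2$. So the hypothesis of Lemma \ref{lem:discrete} holds, and that lemma provides the graph.

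(ii) Let $v_3\in\cX_3$ and $v_6\in\cX_6$ be independent Gaussian fields, normalized as in Lemma \ref{lem:modes}, and let $v=v_3+10^{-1/2}v_6$. For a pair at angle $\varphi\in(0,\pi/2)$, the expected Hessian of $K$ in the direction $v$ is $ak''+bk'$, where
\[
a=4\sin^2\varphi+\tfrac15(1-\lambda_6)\ge4\sin^2\varphi,\qquad b=\tfrac{16}{175}\sin2\varphi\,(14-15\sin^2\varphi).
\]
For $\delta>0$, define $k$ by
\[
k(0)=0,\qquad k'(\varphi)=\exp\int_\varphi^{\pi/2}\Big(\frac ba+\delta\Big).
\]
Since $b/a\le0.64\cot\varphi$, the function $k'$ is integrable at $0$. By construction, $ak''+bk'=-\delta ak'<0$. Also $b(\theta_0/2)<0$, because $\sin^2(\theta_*/2)=14/15$. Hence $k''(\theta_0/2)>0$ if $\delta$ is small.

Suppose that a spurious local minimizer exists. If some edge has length $\pi$, consider the symmetric sum over the flows $\Phi_A^{\pm\tau}$ used in Theorem \ref{thm:concave}. By \eqref{eq:cut} and $f'(\pi)>0$, that edge contributes at most $-c|\tau|$, while every other edge contributes at most $C\tau^2$. This is a contradiction, so all edges have length less than $\pi$. Now move each $R_i$ along the geodesic with initial velocity $v(R_i)$. Coinciding agents stay together, so the energy is $C^2$ in $\tau$ near $0$. Its expected second derivative is negative, again a contradiction.
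\end{proof}

\begin{cor}[Power-law potentials]\label{cor:power}
Let $n=3$ and $q>0$.
\begin{enumerate}
\item[(i)] The potential $d(R,Q)^q$ has no spurious local minimizer on any connected graph if and only if $q<1$. For $q\ge1$, it has one on the complete graph with equal weights whenever $3$ divides $N$.
\item[(ii)] The potential $\|R-Q\|_F^q$ has no spurious local minimizer on any connected weighted graph if and only if $q\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency follows in both cases from Theorem \ref{thm:concave}. For $q>1$, the function $\sin^q(\theta/2)$ has positive second derivative near $0$, so Theorem \ref{thm:converse}(i) completes (ii).

For (i), let $q\ge1$ and place $N/3$ agents at each of the rotations by $0$, $2\pi/3$ and $4\pi/3$ about a fixed axis. Perturb the agents slightly and choose one from each cluster. They have lifts $x_0,x_1,x_2\in S^3$ such that their three distances are twice the angles of the pairs $(x_0,x_1)$, $(x_1,x_2)$ and $(x_2,-x_0)$. These distances add up to at least $2\pi$. By Jensen's inequality, their $q$-th powers add up to at least $3(2\pi/3)^q$. Sum over all choices, and note that the terms within a cluster are minimal at the unperturbed configuration. It is therefore a local minimizer.
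\end{proof}

\appendix
\section{Appendix}

\subsection{Products of planar rotations}

The next lemma is an angular analogue of Rotfel'd's inequality for concave functions of singular values.

\begin{lem}\label{lem:product}
Let $f$ be as in {\rm(B)}, and let $X$ be a product of planar rotations with angles $\alpha_1,\dots,\alpha_r$. Then $\sum_kf(\theta_k(X))\le\sum_{k=1}^rf(\alpha_k)$.
\end{lem}

\begin{proof}
Put $\ell(Y)=\sum_k\theta_k(Y)$. We first show that multiplying $Y$ by a planar rotation $e^{\alpha J}$ increases $\ell$ by at most $\alpha$. Here $J$ is skew-symmetric with nuclear norm $2$. The analytic family of unitary matrices $Ye^{tJ}$ has analytic eigenvalues $e^{i\beta_j(t)}$ and analytic orthonormal eigenvectors $z_j(t)$ \cite[Chapter II]{Kato}. Hence
\[
\sum_j|\beta_j'|=\sum_j|z_j^*Jz_j|\le2 .
\]
Since $2\ell(Ye^{tJ})=\sum_j\operatorname{dist}(\beta_j(t),2\pi\mathbb Z)$, the claim follows.

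Fix $t>0$, and let $j$ be the number of indices with $\alpha_k>t$. Let $Y$ be the product $X$ with these $j$ factors deleted. Then $\rank(X-Y)\le2j$. Weyl's inequality for the singular values of $I-X$ and $I-Y$ gives $\theta_{k+j}(X)\le\theta_k(Y)$. Therefore
\[
\sum_k\min(\theta_k(X),t)\le jt+\ell(Y)\le jt+\sum_{\alpha_k\le t}\alpha_k=\sum_k\min(\alpha_k,t).
\]
To conclude, use $f(\theta)=f'(\pi)\min(\theta,\pi)+\int_0^\pi\min(\theta,t)\,(-f''(t))\dd t$.
\end{proof}

\subsection{Vector harmonics on $SO(3)$}

Vector fields on $SO(3)$ correspond to tangent fields $v$ on $S^3$ with $v(-x)=-v(x)$. Their $L^2$ space, for the normalized volume, is the orthogonal sum of the following spaces $\cX_m$, $m\ge2$.
\begin{itemize}
\item For odd $m$, $\cX_m$ consists of the gradients of spherical harmonics of degree $m-1$.
\item For even $m$, $\cX_m$ consists of the divergence-free tangent fields whose four components are spherical harmonics of degree $m-1$.
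\end{itemize}
These are irreducible and pairwise inequivalent representations of $O(4)$ \cite{Fo}. The space $\cX_2$ consists of the Killing fields.

For $0<\varphi<\pi/2$, let $H_\varphi(v)$ be the mean of $\Hess K(v(x),v(y))$ over all pairs $(x,y)$ at angle $\varphi$.

\begin{lem}\label{lem:modes}
The spaces $\cX_m$ are mutually orthogonal for $H_\varphi$. For $v\in\cX_m$ with $\|v\|_2^2=3$,
\begin{equation}\label{eq:modes}
H_\varphi(v)=2(1-\lambda_m(\varphi))\,k''(\varphi)+\frac{4(\cos\varphi-\mu_m(\varphi))}{\sin\varphi}\,k'(\varphi).
\end{equation}
This is also the expected Hessian at any fixed pair at angle $\varphi$, when $v\in\cX_m$ is an isotropic Gaussian field with $\mathbb E\|v\|_2^2=3$. The functions $\lambda_m,\mu_m$ are trigonometric polynomials with the following properties.
\begin{enumerate}
\item[(i)] $\lambda_2=1$, $\lambda_3=\cos2\varphi$ and $\mu_2=\mu_3=\cos\varphi$. Moreover, $\sup_{m\ge3}\lambda_m$ is bounded by a constant less than $1$ on each compact subset of $(0,\pi/2)$.
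\item[(ii)] $\cos\varphi-\mu_6=\frac8{35}\sin\varphi\,\sin2\varphi\,(14-15\sin^2\varphi)$.
\item[(iii)] $\mu_m\le\cos\varphi$ for all $m$, if $2\varphi\le\theta_*$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $H_\varphi$ is bounded and $O(4)$-invariant. By Schur's lemma it is block diagonal, and scalar on each $\cX_m$. So we may compute it with a Gaussian field at a fixed pair $(x,y)$.

Let $e$ and $e'$ be the unit tangents at $x$ and $y$ of the arc from $x$ to $y$. Let $\perp$ denote the component orthogonal to the plane of $x$ and $y$. Differentiating $\cos\varphi=x\cdot y$ twice along geodesics with velocities $\xi$ and $\eta$ gives
\[
\dot\varphi=\eta\cdot e'-\xi\cdot e,\qquad\ddot\varphi=\frac{\cos\varphi\,(|\xi_\perp|^2+|\eta_\perp|^2)-2\,\xi_\perp\cdot\eta_\perp}{\sin\varphi}.
\]
This yields \eqref{eq:modes} with
\[
\lambda_m=\mathbb E\big[(v(x)\cdot e)(v(y)\cdot e')\big],\qquad\mu_m=\tfrac12\mathbb E\big[v(x)_\perp\cdot v(y)_\perp\big].
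\]

\noindent$\bullet$ (Formulas for $\lambda_m$ and $\mu_m$.) Let $Z_m=\frac{\sin m\varphi}{m\sin\varphi}$ be the zonal harmonic of degree $m-1$, and let
\begin{equation}\label{eq:Pm}
P_m=-\frac{3Z_m'}{(m^2-1)\sin\varphi}=\frac{\sum_l(m^2-l^2)\cos l\varphi}{\sum_l(m^2-l^2)},\qquad|l|\le m,\quad l\equiv m\!\!\pmod2 .
\end{equation}
This is the Gegenbauer polynomial $C^{(2)}_{m-2}(\cos\varphi)$, normalized by $P_m(0)=1$.

For odd $m$, the field $v$ is the gradient of a scalar field with covariance $3Z_m/(m^2-1)$. Differentiating this covariance gives
\[
\lambda_m=-\frac{3Z_m''}{m^2-1},\qquad\mu_m=P_m .
\]

For even $m$, fix $x$ and $\xi\perp x$, and consider the field
\[
U(y)=\mathbb E\big[(v(x)\cdot\xi)\,v(y)\big]=\lambda_m\,(\xi\cdot e)\,e'+\mu_m\,\xi_\perp .
\]
It belongs to $\cX_m$. Thus $U(y)\cdot x=-\lambda_m\,(\xi\cdot y)$ is a spherical harmonic of degree $m-1$, and separation of variables gives $\lambda_m=P_m$. In polar coordinates about $x$, the condition $\operatorname{div}U=0$ reads $(\lambda_m\sin^2\varphi)'=2\mu_m\sin\varphi$. Inserting the two expressions in \eqref{eq:Pm}, we obtain
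\begin{gather}
\mu_m=\frac{\sum_l(m^2-1+l^2)\cos l\varphi}{\sum_l(m^2-1+l^2)},\qquad l=1,3,\dots,m-1,\label{eq:mu1}\\
2\mu_m\sin\varphi=\frac{3\big[(m^2-\sin^{-2}\varphi)\sin m\varphi+m\cot\varphi\cos m\varphi\big]}{m(m^2-1)}.\label{eq:mu2}
\end{gather}

\noindent$\bullet$ (Proof of (i) and (ii).) The values for $m=2,3$ are immediate. For $m\ge3$, $\lambda_m$ is a convex combination of the $\cos l\varphi$ with $l$ even, and $l=2$ has positive weight. So $\lambda_m<1$ on $(0,\pi/2)$. The closed forms give $\lambda_m=O(1/m)$ on compact subsets, which proves (i). For $m=6$, formula \eqref{eq:mu1} gives
\[
\cos\varphi-\mu_6=\frac{44(\cos\varphi-\cos3\varphi)+60(\cos\varphi-\cos5\varphi)}{140}=\frac{\sin2\varphi\,(44\sin\varphi+60\sin3\varphi)}{70},
\]
which is (ii).

\noindent$\bullet$ (Proof of (iii).) For odd $m$, the weights in \eqref{eq:Pm} decrease in $|l|$, so $P_m$ is a convex combination of the $Z_j$ with $j$ even. Each of these is at most $\cos\varphi$, since $|\sin j\varphi|\le\frac j2\sin2\varphi$.

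For $m=4$, use \eqref{eq:mu1} and $\cos3\varphi\le\cos\varphi$. For $m=6$, use (ii). Now let $m\ge8$ be even. If $m\varphi\le2\pi$, every cosine in \eqref{eq:mu1} is at most $\cos\varphi$. If $m\varphi>2\pi$, then $\sin\varphi>4/m$, and \eqref{eq:mu2} gives
\[
2\mu_m\sin\varphi\le\frac{3m\sqrt{17/16}}{m^2-1}\le\frac{3.2}m .
\]
On the other hand, $4\pi/m<2\varphi\le\theta_*$, so $\sin2\varphi\ge\min(8/m,\sqrt{56}/15)\ge3.2/m$.
\end{proof}

\subsection{From the uniform measure to a finite network}

\begin{lem}\label{lem:discrete}
Let $K=f(d)$ on $SO(3)$ with $f\in C^2(0,\pi)$, and let $W\ge0$ be smooth with compact support in $(0,\pi)$. Suppose that, for some $c>0$ and all $L^2$ vector fields $v$,
\begin{equation}\label{eq:coercive}
\frac12\iint W(d(x,y))\,\Hess K(v(x),v(y))\dd x\dd y\ge c\,\operatorname{dist}_{L^2}(v,\cX_2)^2 .
\end{equation}
Then $E_w$ has a spurious local minimizer for some connected weighted graph.
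\end{lem}

\begin{proof}
Partition $SO(3)$ into $N$ cells of volume $1/N$ whose diameters tend to $0$ as $N\to\infty$. Choose a point $x_i$ in each cell and set $w_{ij}=W(d(x_i,x_j))/N$. We identify tangent spaces with $\mathfrak{so}(3)$ by left translation and put
\[
F(v)=E_w(x_1e^{v_1},\dots,x_Ne^{v_N}),\qquad v\in\mathfrak{so}(3)^N .
\]
We regard $v$ as a step function, with norms $\|v\|_2$ and $\|v\|_\infty$. Let $\nabla F$ and $H(v)$ be the arrays of first and second partial derivatives of $F$. Below, constants do not depend on $N$, and $o(1)$ refers to $N\to\infty$.

\noindent$\bullet$ (Limits.) The components of $\nabla F(0)$ are Riemann sums for $\int W\,\nabla K_y(x_i)\dd y$, which vanishes by isotropy. So $\|\nabla F(0)\|_\infty=o(1)$. Next,
\[
(H(0)v)_i=\frac1N\sum_j\big[A(x_i,x_j)v_i+B(x_i,x_j)v_j\big],
\]
where $A=W\partial_1^2K$ and $B=W\partial_1\partial_2K$ are continuous kernels. By isotropy, $\int A(x,y)\dd y=\alpha\,\mathrm{Id}$ for a constant $\alpha$. The left-hand side of \eqref{eq:coercive} is the quadratic form of the operator $\cH v=\alpha v+\int B(\cdot,y)v(y)\dd y$. The integral operator is compact, so $\alpha\ge c$.

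\noindent$\bullet$ (Inverting the Hessian.) Let $\cV$ be the orthogonal complement of the sampled Killing fields $(\kappa(x_i))_i$, $\kappa\in\cX_2$, and let $\Pi$ be the orthogonal projection onto $\cV$. The Gram matrix of a sampled basis of $\cX_2$ converges to an invertible matrix, so $\Pi$ is uniformly bounded in $\|\cdot\|_\infty$. For $v\in\cV$ one has $\operatorname{dist}_{L^2}(v,\cX_2)=(1-o(1))\|v\|_2$. By \eqref{eq:coercive} and the uniform continuity of $A$ and $B$, for large $N$,
\begin{equation}\label{eq:disc-coercive}
\langle H(0)v,v\rangle_{L^2}\ge\tfrac c2\|v\|_2^2,\qquad v\in\cV .
\end{equation}
Also $\|H(0)v-\alpha v\|_\infty\le o(1)\|v\|_\infty+C\|v\|_2$. Combining the two bounds gives
\[
\|v\|_\infty\le C\big(\|\Pi H(0)v\|_\infty+\|v\|_2\big)\le C'\|\Pi H(0)v\|_\infty,\qquad v\in\cV .
\]

\noindent$\bullet$ (The minimizer.) Only pairs with $d(x_i,x_j)\in\supp W$ interact. Hence, as $\|v\|_\infty\to0$, the difference $H(v)-H(0)$ tends to $0$ in the operator norm of $\|\cdot\|_\infty$, uniformly in $N$. Being symmetric, it also does so in the operator norm of $\|\cdot\|_2$. Therefore, for large $N$, the map
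\[
v\mapsto v-(\Pi H(0)|_{\cV})^{-1}\,\Pi\nabla F(v)
\]
is a contraction of a fixed small $\|\cdot\|_\infty$-ball of $\cV$ into itself. Its fixed point $v^*$ satisfies $\|v^*\|_\infty=o(1)$. It is a critical point of $F|_{\cV}$, and by \eqref{eq:disc-coercive} a strict local minimizer of $F|_{\cV}$.

The orbit of this configuration under the isometry group of $SO(3)$ has tangent vectors $(\kappa(x_i))_i+o(1)\|\kappa\|_2$, so it is transversal to $\cV$. Since $E_w$ is invariant under isometries, $(x_ie^{v_i^*})_i$ is a local minimizer on all of $SO(3)^N$. For large $N$ the graph has an edge, and the endpoints of every edge occupy distinct points. Restricting to a connected component that contains an edge completes the proof.
\end{proof}

\end{document}
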